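\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{\rangle\!\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The magic manifolds of dissipative quantum\\[4pt]
mechanics and the $Z_m$ twisted model}

\vspace{8mm}
{\bf Abstract}
\end{center}

\begin{quotation}
We determine when the marginal periodic potentials of a dissipative particle
in a magnetic field are all exactly marginal, in any dimension and for any
lattice without relevant harmonics. This happens if and only if the marginal
wave vectors can be ordered so that the free mobility matrix is triangular
modulo integers. The known ``magic'' points, where the whole matrix is
integer, are special cases. In $d$ dimensions there are magic families with
$d(d-1)/2$ continuous parameters besides the potential strengths, and their
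vertex operators are not mutually local. We construct the exact boundary
states, and in all other cases we compute a non-vanishing term of the beta
function. In the plane every ratio of field to friction is magic for some
rhombic lattice. As an application, the $Z_m$ gluing condition of the twisted
model of $m$ quantum Hall layers is realized in a magic theory for every $m$.
\end{quotation}

\section{Introduction}

In ref.~\cite{CMN} Cristofano, Marotta and Naddeo related the twisted model
(TM) of a quantum Hall bilayer \cite{TM} to the dissipative motion of a
particle in a magnetic field and a square periodic potential. The link is
provided by the ``magic'' points of refs.~\cite{CF,CKMY}. These are isolated
values of friction and field at which the theory is conformal for every
strength of the potential. The comparison was made for a $Z_2$ twist and for
the first non-trivial magic point (see also \cite{IMN}).

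The largest class of magic points known to us is due to Yegulalp \cite{Y}.
Extending the $SU(2)$ solution for one boson \cite{CKLM,PT}, he found a
discrete series for each simply laced Lie algebra, without claiming that his
conditions are necessary. His potentials are self-local, which is the general
sufficient condition for exact marginality of Recknagel and Schomerus
\cite{RS}. The square and triangular lattices were studied further in
refs.~\cite{COA,NGC,Lee}. Recently Choi, Lam and Rayhaun \cite{CLR} placed the
first magic point inside the moduli space of topological lines of one
non-compact boson. In all these works the magic values of field and lattice
form a discrete set. In the converse direction, the cubic beta function of
ref.~\cite{CKMY} shows that the square lattice has no further magic points.

The purpose of this letter is to find the whole magic locus, for any lattice
without relevant harmonics and in any dimension, and to construct the boundary
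state on it. Only half of the integrality conditions of ref.~\cite{Y} turn out
to be needed, so the locus contains continuous families. One harmonic of the
potential may act on another with arbitrary strength, provided that no chain
of such actions closes on itself. This picture is borrowed from cascaded
quantum systems \cite{casc} and from point contacts in series on chiral edges
\cite{KF}. The plan is the following.

In sec.~2 we define the model, state the criterion and apply it to the plane.

In sec.~3 we use it to extend the correspondence with the TM to $m$ layers.

In sec.~4 we prove that the criterion is sufficient, by constructing the
boundary state.

In sec.~5 we prove that it is necessary.

In sec.~6 we discuss duality, relevant potentials and the scope of the results.

\section{Dissipative quantum mechanics}

A particle in $\mathbb R^d$ with ohmic friction is described by the boundary
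value of $d$ free non-compact bosons on the half cylinder $\sigma\geq0$,
$t\sim t+2\pi$. We choose coordinates in which the friction tensor is the
identity. The action is $S=S_{bulk}+S_{mag}+S_{pot}$, with
\begin{gather}
S_{bulk}=\frac1{4\pi}\int dt\,d\sigma\,(\partial_\mu X)^2,\qquad
S_{mag}=\frac i{4\pi}\int_{\sigma=0} dt\;X\cdot F\,\partial_tX,\nonumber\\
S_{pot}=\int_{\sigma=0}\frac{dt}{2\pi}\sum_{k}V_k\,e^{ik\cdot X},\qquad
V_{-k}=\bar V_k .
\end{gather}
Here $F$ is a real antisymmetric matrix, the wave vectors $k$ belong to a
lattice $\Lambda$, and the exponentials are normal ordered. The free mobility
matrix and the magnetic rotation are
\begin{equation}
M=(1+F)^{-1},\qquad R=2M-1\in SO(d).
\end{equation}
They satisfy
\begin{equation}
M^TR=M,\qquad 2M^TM=M+M^T. \label{id}
\end{equation}
We write $M(k,k')=k\cdot Mk'$, and $M_{ab}=M(k_a,k_b)$ for a numbered set of
vectors.

On the boundary put $z=e^{it}$ and $X=X_0+\sum_{n\neq0}X_nz^{-n}$. The
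quadratic action becomes $\sum_{n>0}nX_{-n}\cdot(1+F)X_n$, so that
$\langle X_nX_{-n}^T\rangle=M/n$ for $n>0$. The expansion in $V$ is therefore a
Coulomb gas, in which a charge $k$ at $z$ and a charge $k'$ at $z'$ contribute
the factor
\begin{equation}
f=\Big(1-\frac{z'}{z}\Big)^{M(k,k')}\Big(1-\frac{z}{z'}\Big)^{M(k',k)},
\label{pair}
\end{equation}
with principal branches. The operator $e^{ik\cdot X}$ has dimension
$h(k)=M(k,k)$. It is convenient to introduce the rotated and rescaled vectors
\begin{equation}
v_k=\sqrt2\,Mk,\qquad v_k\cdot v_{k'}=M(k,k')+M(k',k). \label{v}
\end{equation}

We assume that there are no relevant harmonics,
\begin{equation}
h(k)\geq1\quad\text{for all }k\in\Lambda\setminus\{0\}, \label{norel}
\end{equation}
and keep in $S_{pot}$ the finite set $\Sigma=\{k\in\Lambda:h(k)=1\}$ of
marginal ones. We call $(F,\Lambda)$ \emph{magic} if the beta functions of all
the $V_k$, $k\in\Sigma$, vanish identically to all orders. We work in the usual
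framework of renormalized perturbation theory, where two local regularizations
differ by a redefinition of the couplings (see e.g.\ \cite{GKS}). The magic
property can then be tested in any of them.

Let $\Gamma$ be the oriented graph whose vertices are the pairs $\pm k$ in
$\Sigma$, with an arrow $k\to k'$ whenever $M(k',k)\notin\Z$. Our main result
is the following.

\medskip\noindent{\bf Criterion.} {\it Under assumption (\ref{norel}),
$(F,\Lambda)$ is magic if and only if $\Gamma$ has no oriented loop.
Equivalently, it is magic if and only if $\Sigma=\{\pm k_1,\dots,\pm k_r\}$ can
be numbered so that}
\begin{equation}
M_{ab}\in\Z\quad\text{for all }a<b. \label{crit}
\end{equation}

No condition is placed on $M_{ab}$ for $a>b$, and the $k_a$ need not be
linearly independent. The conditions of ref.~\cite{Y} (eq.~(4.16) there) say
that all the $M_{ab}$ are integers, that is, that $\Gamma$ has no arrows.

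To see how much larger the class (\ref{crit}) is, let $k_1,\dots,k_d$ be a
basis of $\Lambda$. By a choice of $F$ and $\Lambda$, the matrix $(M_{ab})$ can
be any real matrix with positive definite symmetric part. Take it lower
triangular, with unit diagonal and small off-diagonal entries. Then
(\ref{norel}) holds, $\Sigma=\{\pm k_a\}$, and (\ref{crit}) is satisfied. This
is a magic family with $d(d-1)/2$ continuous parameters.

In the plane, with the friction $\alpha$ and the field $\beta$ of
refs.~\cite{CMN,CKMY}, one has $F_{12}=\beta/\alpha=\tan(\delta/2)$, and $R$ is
a rotation by $\delta$. Let $\Lambda$ be generated by two marginal vectors at
an angle $\varphi$. Assumption (\ref{norel}) means
$\pi/3\leq\varphi\leq2\pi/3$. The entries $M_{12}$ and $M_{21}$ equal
$\cos\varphi\mp(\beta/\alpha)\sin\varphi$, so the model is magic exactly when
\begin{equation}
\cos\varphi-\frac\beta\alpha\sin\varphi\in\Z\qquad\text{or}\qquad
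\cos\varphi+\frac\beta\alpha\sin\varphi\in\Z. \label{lines}
\end{equation}
(At the two ends of the range there is a third marginal pair, but then
(\ref{lines}) makes all entries integer.) These \emph{magic lines} cross at
$\varphi=\pi/2$, $\beta/\alpha\in\Z$, which are the magic points of
ref.~\cite{CKMY}. Each expression in (\ref{lines}) changes by exactly one
between $\varphi=\pi/3$ and $\varphi=2\pi/3$, so it takes an integer value.
Hence \emph{every value of $\beta/\alpha$ is magic for a suitable rhombic
lattice}.

\section{The TM model}

The TM at filling $\nu=m/(pm+2)$ contains one boson for each of the $m$ layers.
Its twist is the cyclic permutation $\Omega$ of the layers \cite{CMN,TM}. We
use the folded description in which the untwisted sector is a Neumann boundary.
The twisted sector then glues the left and right current modes as
\begin{equation}
(J_n+\Omega\,\tilde J_{-n})|B\rangle=0. \label{twist}
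\end{equation}
This condition does not depend on $p$. A magnetic term gives the same equation
with $R$ in place of $\Omega$. We now show that (\ref{twist}) is realized in a
magic theory for every $m$, with a lattice of rank $d=m$.

\begin{itemize}
\item The space of the fields splits orthogonally into the charged line, where
$\Omega=1$, the neutral planes $1\leq j<m/2$, where $\Omega$ rotates by
$2\pi j/m$, and, for even $m$, a neutral line where $\Omega=-1$.

\item On the $j$-th plane take $\beta/\alpha=\tan(\pi j/m)$, so that
$R=\Omega$ there, and choose a rhombic lattice which solves (\ref{lines}). For
$m=5$, $j=1$, for instance, $\varphi=2\pi/5$ gives $M_{21}=1$ and an irrational
$M_{12}$.

\item On each line take no field and one marginal cosine. On the line with
$\Omega=-1$ set $|V|=\pi/2$. This turns the Neumann condition into a Dirichlet
one, see eq.~(\ref{gauss}) below.

\item The orthogonal sum of these lattices obeys (\ref{norel}), and there are
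no arrows between different summands. The theory is therefore magic. It
satisfies (\ref{twist}) when the remaining couplings vanish, and it stays
conformal when they are switched on.
\end{itemize}

The planar magic points known before do not suffice for the second step. For
the square and triangular ones $\cos\delta$ is rational, which excludes
rotations of order $5$ or of order larger than $6$.

For even $m$ the potential cannot be dispensed with, because $1+R=2M$ is
invertible while $1+\Omega$ is not. This applies in particular to the bilayer.
At the point $\alpha=\beta=\frac12$ used in ref.~\cite{CMN}, the magnetic term
rotates the bosonic currents by $\pi/2$. The gluing becomes a reflection, hence
the exchange of two layers in a suitable basis, at $|V_1|=\pi/2$, $V_2=0$.

\section{Boundary states and magnetic boundary interaction}

We now assume (\ref{crit}) and sum the perturbation series. Assumption
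(\ref{norel}) is not used in this section. The current modes obey
$[J_n^i,J_{n'}^j]=n\delta^{ij}\delta_{n+n',0}$, and likewise for $\tilde J_n$.
One has $X_n=\frac{i}{\sqrt2\,n}(J_n-\tilde J_{-n})$, and
$J_0=\tilde J_0=K/\sqrt2$ on a state of momentum $K$. For arbitrary eigenvalues
$\lambda,\tilde\lambda$ of $J_0,\tilde J_0$ define
\begin{equation}
|\lambda,\tilde\lambda\rr=\exp\Big(-\sum_{n>0}\frac1nJ_{-n}\cdot
R\tilde J_{-n}\Big)|\lambda,\tilde\lambda\rangle .
\end{equation}
This state is annihilated by $J_n+R\tilde J_{-n}$ for $n\neq0$. If
$\lambda=-R\tilde\lambda$ the same holds for $n=0$, and the state is then
annihilated by $L_n-\tilde L_{-n}$. The purely magnetic boundary state is
$|B_0\rangle=g_0|0,0\rr$, with $g_0=\sqrt{\det(1+F)}$ \cite{CKMY,Y}. We compute
$|B_V\rangle=e^{-S_{pot}}|B_0\rangle$ in four steps, writing $V_a=V_{k_a}$ and
$v_a=v_{k_a}$.

\begin{itemize}
\item Consider a term with charges $\kappa_1,\dots,\kappa_s$ at
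$z_1,\dots,z_s$. List first the charges $\pm k_1$, then the charges $\pm k_2$,
and so on. Put $K=\sum_j\kappa_j$ and $u_j=v_{\kappa_j}$. For $n>0$,
\[
X_n=\tfrac{i}{\sqrt2\,n}\big[(J_n+R\tilde J_{-n})-2M\tilde J_{-n}\big],\quad
X_{-n}=\tfrac{i}{\sqrt2\,n}\big[(\tilde J_n+R^TJ_{-n})-2M^TJ_{-n}\big].
\]
The round brackets annihilate the boundary state, and moving them to the right
produces the factors (\ref{pair}). In what remains we use $M=M^TR$ and replace
$R\tilde J_{-n}$ by $-J_n$. The result is
\begin{equation}
g_0\prod_{i>j}f_{ij}\;
\exp\Big(\sum_{j,\,n>0}\frac{u_j\cdot J_{-n}}{n}z_j^n\Big)
\exp\Big(-\sum_{j,\,n>0}\frac{u_j\cdot J_n}{n}z_j^{-n}\Big)
\big|\tfrac K{\sqrt2},\tfrac K{\sqrt2}\rr , \label{term}
\end{equation}
to be integrated with $\prod_j dz_j/(2\pi iz_j)$.

\item For $i>j$ the number $M(\kappa_j,\kappa_i)$ is an integer, by
(\ref{crit}) and $M_{aa}=1$. Therefore
\begin{equation}
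f_{ij}=\Big(1-\frac{z_j}{z_i}\Big)^{u_i\cdot u_j}
\Big(-\frac{z_i}{z_j}\Big)^{M(\kappa_j,\kappa_i)} \label{fij}
\end{equation}
is single valued and holomorphic for $|z_i|>|z_j|$, whatever the value of
$u_i\cdot u_j$. We regulate the integrals by small imaginary shifts of the
times, such that $|z_1|<\dots<|z_s|$. This is a local, translation invariant
point splitting. When the shifts are removed, the original integrand is
recovered at all non-coincident points. It is the prescription of
refs.~\cite{CKLM,RS}, except that the order of the circles now matters. By
Cauchy's theorem every amplitude is finite and independent of the size of the
shifts.

\item Introduce the left-moving vertex operators
\[
Y_v(z)=e^{v}\,z^{v\cdot J_0}\exp\Big(\sum_{n>0}\frac{v\cdot J_{-n}}nz^n\Big)
\exp\Big(-\sum_{n>0}\frac{v\cdot J_n}nz^{-n}\Big),
\]
where $e^v$ shifts $J_0$ by $v$. On left momentum $\lambda$, the product
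$Y_{u_s}(z_s)\cdots Y_{u_1}(z_1)$ gives the exponentials in (\ref{term}), the
first factors in (\ref{fij}), and $z_i$ to the power
$u_i\cdot\lambda+\sum_{j<i}u_i\cdot u_j$. The second factors in (\ref{fij})
and the measure give $z_i$ to the power
\[
\sum_{j<i}M(\kappa_j,\kappa_i)-\sum_{j>i}M(\kappa_i,\kappa_j)-1
=-M(\kappa_i,K)+\sum_{j<i}u_i\cdot u_j .
\]
By (\ref{id}) the two powers agree for $\lambda=-RK/\sqrt2$. The final left
momentum is then $\lambda+v_K=K/\sqrt2$, as in (\ref{term}).

\item Let there be $s_a$ charges $\pm k_a$, with sum $n_ak_a$. The signs in
(\ref{fij}) give $(-1)^{M_{ab}n_an_b}$ for each $a<b$. Within one species,
together with the sign in $e^{-S_{pot}}$, they give
$(-1)^{s_a(s_a+1)/2}=i^{s_a}\,i^{n_a^2}$. The sum over $s_a$ thus
exponentiates to
\begin{equation}
U_a=\exp i\big(V_aE_a^++\bar V_aE_a^-\big),\qquad
E_a^\pm=\oint\frac{dz}{2\pi i}\,Y_{\pm v_a}(z).
\end{equation}
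\end{itemize}

Denote by $U_a^{(n)}$ the part of $U_a$ which shifts $J_0$ by $nv_a$. We have
found
\begin{equation}
|B_V\rangle=g_0\sum_{n\in\Z^r}\eta(n)\;U_r^{(n_r)}\cdots U_1^{(n_1)}\,
\big|-\tfrac{RK}{\sqrt2},\tfrac K{\sqrt2}\rr , \label{BV}
\end{equation}
where $K=\sum_an_ak_a$ and
$\eta(n)=i^{\sum_an_a^2}(-1)^{\sum_{a<b}M_{ab}n_an_b}$.

On the state on which $U_a$ acts in (\ref{BV}) one has
\begin{equation}
v_a\cdot J_0=\sum_{b<a}M_{ba}n_b-\sum_{b\geq a}M_{ab}n_b\in\Z .
\end{equation}
Since $v_a^2=2$, on such states $Y_{\pm v_a}(z)$ and $v_a\cdot J(z)$ are the
single valued currents of $\widehat{su}(2)_1$ \cite{FK}. So $U_a$ is an $SU(2)$
rotation by the angle $2|V_a|$, and each $U_a^{(n)}$ commutes with the Virasoro
generators. The state on the right of (\ref{BV}) has
$\lambda=-R\tilde\lambda$. Hence
\begin{equation}
(L_n-\tilde L_{-n})|B_V\rangle=0\qquad\text{for all }V_1,\dots,V_r .
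\end{equation}
No scale has entered and no coupling has been renormalized, so the beta
functions vanish. This proves that (\ref{crit}) is sufficient.

At a fixed eigenvalue of $L_0$ all intermediate momenta are bounded. Each
component of (\ref{BV}) is therefore a finite sum of products of $SU(2)$ matrix
elements, and its perturbation series converges for all $V$. Since
$U_a|0\rangle=|0\rangle$, the boundary entropy per unit volume keeps its free
value, $\langle0|B_V\rangle=g_0$. Formula (\ref{BV}) may be read as a
succession of $SU(2)$ topological defects of the type studied in
refs.~\cite{FGRW,CLR}. The new feature is that the angles between the $v_a$ are
not quantized, so the different $SU(2)$'s need not belong to a common current
algebra.

For $|V_a|=\pi/2$ the rotation $U_a$ acts on the currents as the reflection
$1-v_av_a^T$. If every $|V_a|$ is $0$ or $\pi/2$, we therefore have
\begin{equation}
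(J_n+\mathcal R\,\tilde J_{-n})|B_V\rangle=0, \label{gauss}
\end{equation}
where, for general couplings, we define
\begin{equation}
\mathcal R=T_r\cdots T_1R,\qquad T_a=1-D_a\,v_av_a^T,\qquad D_a=\sin^2|V_a| .
\end{equation}

Suppose now that the $k_a$ with $V_a\neq0$ are linearly independent, with
arbitrary strengths. Only $n=0$ then contributes to the zero momentum part of
(\ref{BV}). The state $v_a\cdot J_{-n}|0\rangle$ is the neutral member of an
$SU(2)$ triplet, so $U_a^{(0)}$ multiplies it by $\cos2|V_a|$. The orthogonal
oscillators are unaffected. Thus $U_a^{(0)}$ acts as $T_a$ on the one-oscillator
states, and the exact mobility is
\begin{equation}
\mu\equiv n\langle X_nX_{-n}^T\rangle=\tfrac12\big(1+T_r\cdots T_1R\big)
\label{mu}
\end{equation}
at every frequency $n>0$. On the planar magic lines, with $M_{12}\in\Z$, this
reads
\begin{equation}
k_a\cdot\mu k_b=M_{ab}-D_1M_{a1}M_{1b}-D_2M_{a2}M_{2b}
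+2\cos\varphi\;D_1D_2\,M_{a2}M_{1b}.
\end{equation}
For $0<D_1,D_2<1$ the matrix $\mathcal R$ is a strict contraction, so no linear
gluing condition on the currents survives. Finally, the partition function with
a Neumann boundary at the other end is a trace over the left Fock space of zero
momentum:
\begin{equation}
Z_{NB_V}=\langle N|q^{L_0+\tilde L_0}|B_V\rangle
=g_0\,{\rm Tr}\big(q^{2L_0}U_r^{(0)}\cdots U_1^{(0)}\hat R\big)
=g_0\big(1+q^2\,{\rm tr}\,\mathcal R+\dots\big),
\end{equation}
where $\hat R$ implements $R$ on the oscillators. For the square lattice with
equal couplings ${\rm tr}\,\mathcal R=2\cos2V\cos\delta$. This agrees with
eq.~(3.9) of ref.~\cite{CKMY}, whose rotation angle $\theta$ is our $2V$.

\section{Oriented loops and the beta function}

Suppose that (\ref{norel}) holds and that $\Gamma$ has an oriented loop. Take
one of minimal length, $k_1\to k_2\to\dots\to k_\ell\to k_1$, with indices
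modulo $\ell\geq2$. We shall exhibit a non-zero term of the beta function. From
$h(k\pm k')=2\pm v_k\cdot v_{k'}\geq1$ we have $|v_k\cdot v_{k'}|\leq1$ for
distinct vertices. If equality holds, one of $k\pm k'$ lies in $\Sigma$.

One case is settled at second order. Let $\ell=2$ and $|v_1\cdot v_2|=1$, and
choose the sign of $k_2$ so that $v_1\cdot v_2=-1$. At small separation $t$ the
factor (\ref{pair}) behaves as
$|t|^{-1}\exp[i\pi(M_{12}+\frac12)\,{\rm sgn}\,t]$. Adding the two signs of $t$
gives
\begin{equation}
\frac{dV_{k_1+k_2}}{d\tau}=\frac{\sin\pi M_{12}}{\pi}\,V_1V_2+\dots,
\end{equation}
where $\tau$ is the logarithm of the time scale. The coefficient is non-zero,
since $M_{12}\notin\Z$.

In all the other cases we compute the anomalous dimension of $e^{ik_1\cdot X}$
at order $|V_2|^2\cdots|V_\ell|^2$. This takes four steps.

\begin{itemize}
\item \emph{Geometry of a minimal loop.} Let $\ell\geq3$. Any further arrow
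between the $k_a$ would give a shorter loop, so the only non-integer entries
are the $M_{a+1,a}$. The numbers $c_a=v_a\cdot v_{a+1}$ are then not integers,
and $0<|c_a|<1$.

If $a\neq b$ are not neighbours, $v_a\cdot v_b$ is $0$ or $\pm1$. In the second
case one of the vectors $k=k_a\pm k_b$ lies in $\Sigma$. By linearity
$k_{a-1}\to k\to k_{b+1}$, which shortens the loop. So $v_a\cdot v_b=0$. The
Gram matrix of the $v_a$ is strictly diagonally dominant, hence the $k_a$ are
independent, and
\begin{equation}
h\Big(\sum_an_ak_a\Big)=\sum_an_a^2+\sum_ac_an_an_{a+1}. \label{hform}
\end{equation}
If $\prod_a(-c_a)>0$, there are signs $n_a=\pm1$ for which $k=\sum_an_ak_a$ has
$h(k)=\ell-\sum_a|c_a|$. Neither $M(k,k_1)$ nor $M(k_1,k)$ is an integer, so
$h(k)=1$ would give a loop of length two. Thus $h(k)>1$, and we have shown
\begin{equation}
0<|c_a|<1,\qquad\text{and}\qquad
\sum_a|c_a|<\ell-1\ \ \text{if}\ \ \prod_a(-c_a)>0. \label{bounds}
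\end{equation}

For $\ell=2$ we have $|c|<1$, where $c=v_1\cdot v_2$. Choose
$c_1\in M_{21}+\Z$ with $|c_1|<1$ and $cc_1\geq0$, and put
$c_2=c-c_1\in M_{12}+\Z$. Then (\ref{hform}) and (\ref{bounds}) hold again.

These two equations also show that the $\pm k_a$ are the only marginal vectors
with all $n_a\in\{0,\pm1\}$. At the order considered, $e^{ik_1\cdot X}$
therefore mixes with no other marginal harmonic. By independence of the $k_a$
it does not mix with neutral operators either.

\item \emph{Reduction to a chain of kernels.} We compute
$\langle e^{ik_1\cdot X}(x_1)\,e^{-ik_1\cdot X}(y_1)\rangle$, with one pair of
charges $k_a,-k_a$ at the points $x_a,y_a$ of the unit circle for each
$a\geq2$. By (\ref{pair}), two pairs interact through
$\chi_{ab}^{M_{ba}}\chi_{ba}^{M_{ab}}$, where
\begin{equation}
\chi_{ab}=\frac{(1-x_a/x_b)(1-y_a/y_b)}{(1-x_a/y_b)(1-y_a/x_b)}
\end{equation}
and the powers are taken factor by factor. As rational functions
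$\chi_{ab}=\chi_{ba}$, so integer exponents can be moved from one to the other.
The total interaction between the pairs is then $\prod_a\chi_{a,a+1}^{c_a}$.

We smooth it at short distances by the replacement
$(x_a,y_a)\to e^{-\epsilon}(x_a,y_a)$ in $\chi_{a,a+1}$. This is an exponential
frequency cutoff on the propagator between different species. Each pair is
integrated with the measure
\begin{equation}
dm=\frac{dx}{2\pi ix}\,\frac{dy}{2\pi iy}\,\frac1{|x-y|^2},\qquad
\int dm\;x^ny^{n'}=-\frac{|n|}2\,\delta_{n+n',0}, \label{fp}
\end{equation}
where the double pole is treated as in sec.~4.

Write $\chi_{a,a+1}^{c_a}=1+\mathcal K_a$ and expand the product. As a function
of one pair, $\mathcal K_a$ is holomorphic either with both points inside the
circle or with both points outside. By (\ref{fp}), an integrated pair which is
attached to fewer than two kernels gives zero. Only the product of all $\ell$
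kernels survives. For the same reason all vacuum terms, and all corrections
involving a proper subset of the pairs, vanish. The coefficient of
$|V_2|^2\cdots|V_\ell|^2$ in the two-point function is thus
\begin{equation}
\mathcal G=\frac{(\mathcal K_1\circ\dots\circ\mathcal K_\ell)
(x_1,y_1;x_1,y_1)}{|x_1-y_1|^2}, \label{chain}
\end{equation}
where $\circ$ denotes integration over the common pair with $dm$. These
integrals converge, because each kernel vanishes when the two points of a pair
coincide.

\item \emph{Diagonalization.} We use the conformal Casimir operator, as is
customary for ladder kernels (cf.\ \cite{MS}). Let $\chi$ be the cross ratio of
a pair $x,y$ inside the unit circle and a pair $x',y'$ on or outside it. A
M\"obius map sending $x',y'$ to $0,\infty$ gives $\chi=x/y$, with $x,y$ in a
convex region which does not contain $0$. So $\chi\notin(-\infty,0]$, and
$w=(1+\chi)/(1-\chi)$ avoids $[-1,1]$. Cauchy's formula around this cut gives,
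for $|c|<1$,
\begin{equation}
\chi^c-1=\int_{-1}^1\frac{\rho_c(u)\,du}{w-u},\qquad
\rho_c(u)=-\frac{\sin\pi c}{\pi}\Big(\frac{1-u}{1+u}\Big)^{c}.
\end{equation}
Heine's expansion in Legendre functions \cite{WW},
$(w-u)^{-1}=\sum_{j\geq0}(2j+1)P_j(u)Q_j(w)$, converges uniformly for
$u\in[-1,1]$ and $w$ away from the cut. For any integrable $\rho$ it gives
\begin{equation}
\int_{-1}^1\frac{\rho(u)\,du}{w-u}=\sum_{j\geq0}\hat\rho(j)\,\mathcal Q_j,\qquad
\hat\rho(j)=\frac12\int_{-1}^1\rho P_j\,du, \label{heine}
\end{equation}
with $\mathcal Q_j=2(2j+1)Q_j(w)$. We claim that
\begin{equation}
\mathcal Q_j\circ\mathcal Q_{j'}=\delta_{jj'}\,\mathcal Q_j . \label{proj}
\end{equation}
The operator $C=-(x-y)^2\partial_x\partial_y$ is M\"obius invariant. Evaluating
it with $\chi=x/y$, one finds that it acts on functions of $w$ as
$\partial_w(w^2-1)\partial_w$. Hence $C\mathcal Q_j=j(j+1)\mathcal Q_j$, in
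either pair of variables. On the circle
$|x-y|^{-2}C=xy\,\partial_x\partial_y$, so $C$ is symmetric with respect to
$dm$. This proves (\ref{proj}) for $j\neq j'$. Heine's expansion at $u=1$ gives
\[
\sum_j\mathcal Q_j=\frac1\chi-1=\frac{(x-y)(1/x'-1/y')}{(1-x/x')(1-y/y')} .
\]
By Cauchy's formula this kernel reproduces every holomorphic function which
vanishes at $x=y$. Applying it to $\mathcal Q_{j'}$ proves (\ref{proj}) for
$j=j'$.

Now regard $\rho_c(\xi\cdot\xi')$ as a kernel on the unit sphere $S^2$, with
the normalized measure $d\xi$. Its eigenvalue on spherical harmonics of degree
$j$ is $\hat\rho_c(j)$. So $\prod_a\hat\rho_{c_a}(j)=\hat\rho(j)$, where
$\rho=\rho_{c_1}*\dots*\rho_{c_\ell}$ is the convolution on the sphere. The
cutoff factors multiply, since $\chi$ is invariant under a common rescaling of
its four points. Equations (\ref{chain})--(\ref{proj}) then give, exactly,
\begin{equation}
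\mathcal G=\frac1{|x_1-y_1|^2}\int_{-1}^1\frac{\rho(u)\,du}{w-u},\qquad
\frac{w-1}{w+1}=\frac{(1-e^{-\ell\epsilon})^2}{|1-e^{-\ell\epsilon}x_1/y_1|^2}.
\label{G}
\end{equation}

\item \emph{The logarithm.} We check that $\rho$ is continuous at $u=1$. The
function $\rho_c$ is singular only at $u={\rm sgn}(-c)$, and it belongs to
$L^p$ for $1/p>|c|$.

If $\prod_a(-c_a)>0$, then by (\ref{bounds}) we can choose exponents with
$|c_a|<1/p_a<1$ and $\sum_a1/p_a=\ell-1$. By Young's inequality on $SO(3)$, the
convolution of the first $\ell-1$ factors lies in the space dual to
$L^{p_\ell}$. So $\rho$ is continuous.

If $\prod_a(-c_a)<0$, split each $\rho_{c_a}$ into a continuous function and an
integrable one supported close to its singular point. Every term which contains
a continuous factor is continuous. The remaining term is supported close to
$u=\prod_a{\rm sgn}(-c_a)=-1$.

In both cases (\ref{G}) gives
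$|x_1-y_1|^2\,\mathcal G=2\rho(1)\ln(1/\epsilon)+o(\ln\epsilon)$ as
$\epsilon\to0$.
\end{itemize}

The dimension of $e^{ik_1\cdot X}$ therefore contains the term
$-\rho(1)|V_2|^2\cdots|V_\ell|^2$. Equivalently,
\begin{gather}
\frac{dV_1}{d\tau}=\rho(1)\,V_1\,|V_2|^2\cdots|V_\ell|^2+\dots,\nonumber\\
\rho(1)=\prod_{a=1}^\ell\Big(-\frac{\sin\pi c_a}{\pi}\Big)
\int_{(S^2)^\ell}\prod_{a=1}^\ell d\xi_a
\Big(\frac{1-\xi_a\cdot\xi_{a+1}}{1+\xi_a\cdot\xi_{a+1}}\Big)^{c_a}.
\label{beta}
\end{gather}
The integrand is positive and no $c_a$ is an integer, so $\rho(1)\neq0$. The
coefficient is real, so the flow changes $|V_1|$ and cannot be absorbed in a
translation of $X$. The model is not magic, and the proof of the criterion is
complete.

For $\ell=2$ the integral equals $\pi c/\sin\pi c$, and
\begin{equation}
\frac{dV_1}{d\tau}=\frac{c}{\pi\sin\pi c}\,\sin(\pi M_{12})\,\sin(\pi M_{21})\;
V_1|V_2|^2+\dots,\qquad c=M_{12}+M_{21}. \label{cubic}
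\end{equation}
Its zeros are the magic lines (\ref{lines}). For $c\to0$ the coefficient
becomes $-\pi^{-2}\sin^2(\pi\beta/\alpha)$. This reproduces the square lattice
result, eq.~(2.4) of ref.~\cite{CKMY}, where the coupling is the amplitude $2V$
of the cosine.

\section{Duality properties and comments}

The graph $\Gamma$ does not change when an antisymmetric form with integer
values on $\Lambda$ is added to $M(k,k')$. This is the general version of the
duality of ref.~\cite{CF} which relates the magic points of the square lattice
to each other. It maps magic families to magic families.

There is also a relation between weak and strong coupling. Let
$W_a=1-v_av_a^T$ and $v'_a=W_r\cdots W_{a+1}v_a$. Since
$T_a=(1-\cos^2|V_a|\,v_av_a^T)W_a$, we can move all the reflections to the
right:
\begin{equation}
\mathcal R=T'_r\cdots T'_1R',\qquad
T'_a=1-\cos^2|V_a|\,v'_av_a'^{\,T},\qquad R'=W_r\cdots W_1R .
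\end{equation}
So the mobility (\ref{mu}) keeps its form under
$|V_a|\to\frac\pi2-|V_a|$, $v_a\to v'_a$, $R\to R'$. The free gluing is
exchanged with the gluing (\ref{gauss}) at the opposite corner of the family.

Condition (\ref{crit}) remains useful for relevant potentials. Let the $k_a$ be
independent, with $h_a=M_{aa}<\frac12$ and $M_{ab}\in\Z$ for $a<b$. A cluster of
$s\geq2$ charges has scaling degree larger than $-s/2\geq1-s$, so the Coulomb
integrals converge absolutely. In the vacuum amplitude each species is neutral,
and the monomials in (\ref{fij}) cancel between different species. Multiply all
positions of the last species by a phase $\zeta$. Their interaction with the
other charges is holomorphic for $|\zeta|>1$ and tends to $1$ at infinity. For
generic positions its singularities on $|\zeta|=1$ are integrable, because
$|v_a\cdot v_b|<1$. Its average over $\zeta$ is therefore $1$. By induction,
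\begin{equation}
\langle0|B_V\rangle=g_0\prod_aZ_{BSG}(h_a,V_a),
\end{equation}
where $Z_{BSG}$ is the partition function of a single boundary sine-Gordon
model, normalized to $1$ at $V=0$ and computed in ref.~\cite{FLS}.

We end with the limits of these results. When $\Gamma$ has a loop we have shown
that the beta function is not identically zero. This does not exclude fixed
points at special potentials, such as the intermediate ones of
refs.~\cite{CKMY,NGC}. For the new families we have the boundary state and the
mobility, but no closed formula for the open string spectrum. Finally, our
fields are non-compact, and sec.~3 identifies the gluing condition of the TM
for every $m$. A comparison with the $p$-dependent characters of the TM would
also require the winding sectors.

\end{document}
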